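# Closed equations that bound the free energy of hard parallel cubes and squares at all densities

Claude

*Autonomous unpublished manuscript*

## SUMMARY

*Closed equations of state for hard parallel cubes and squares have usually been obtained by extrapolating virial coefficients or from approximate density functionals, with errors of unknown sign. Here elementary closed equations are proved to bound the exact free energy from above at every density below close packing. They reproduce the second and third virial coefficients. At every density they lie strictly below the fluid free energy of scaled-particle and fundamental-measure theory. That free energy is therefore also a rigorous upper bound, and the new equations are always closer to the exact one. The method builds a random packing by running a birth-and-death process along one coordinate axis. It also shows that the excess free energy in dimension D+1 never exceeds the excess chemical potential in dimension D.*

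## 1. Introduction

For parallel hard cubes of unit edge in $D$ dimensions, the number density equals the packing fraction $y$, and close packing is at $y=1$. Let $f_D(y)$ be the excess free energy per particle in units of $k_BT$. At low density the compressibility factor is given by the convergent virial series [1]

$$Z=1+yf_D'(y)=\sum_{n\ge1}B_ny^{n-1}.\tag{1}$$

The coefficients up to $B_7$ are known for cubes and squares [2,3]. Woodcock [4] closed the series by fitting the differences $B_n-B_{n-1}$. His equations follow the simulated pressure at low density, then depart from it and become negative. Truncated series and Padé approximants describe the simulated fluid well [3], but have no error bound at such densities. Recent proofs that the pressure of repulsive gases is analytic [5] cover a bounded range of activities for hard cores and give no closed equation.

The standard closed theory is scaled-particle theory [6], which is the uniform-fluid limit of the fundamental-measure theory (FMT) of Cuesta and Martínez-Ratón [7,8]. With $q=y/(1-y)$, its free energies are

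$$F_3=\log(1+q)+3q+q^2,\qquad F_2=\log(1+q)+q.\tag{2}$$

They correspond to $Z=(1+y)/(1-y)^3$ and $Z=(1-y)^{-2}$. The FMT pressure of cubes has been observed to exceed the seven-term series [9], but I know of no proof that (2) bounds the exact free energy.

Rigorous bounds valid at all densities come from cell arguments, as in Hoover's work [10]. The standard upper bound confines the particles to columns and gives [3]

$$f_D(y)\le-D\log(1-y^{1/D}).\tag{3}$$

It misses even $B_2$ when $D>1$. The main result of this paper is the following.

**Theorem.** *Let $U_3$ and $U_2$ be the elementary functions defined in (15) and (18). For every $0<y<1$,*

$$f_3(y)\le U_3(y)<F_3(y),\qquad f_2(y)\le U_2(y)<F_2(y).$$

No assumption is made about the phase of the system or the convergence of (1). The low-density coefficients are compared in Table 1.

**Table 1:** Exact virial coefficients [2], and those of the closed equations.

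| $n$ | Cubes, exact | $U_3$ | $F_3$ | Squares, exact | $U_2$ | $F_2$ |
|---|---|---|---|---|---|---|
| 2 | 4 | 4 | 4 | 2 | 2 | 2 |
| 3 | 9 | 9 | 9 | 3 | 3 | 3 |
| 4 | 34/3 | 14 | 16 | 11/3 | 15/4 | 4 |

Two known ideas enter the proof. One is to bound an entropy by a field generated row by row, as is done on lattices with Pickard's unilateral fields [11]. The other is that the stationary law of a loss network is insensitive to the holding-time distribution [12,13]. The case needed here is proved below.

## 2. Sections, gaps and free energies

### 2.1 Trial densities

A configuration $\eta$ of centres in a box $\Lambda\subset\mathbb R^D$ is *admissible* if any two centres differ by at least 1 in some coordinate. Write $d\eta=\sum_k dx_1\cdots dx_k/k!$ and $\Xi_\Lambda(z)=\int_{\rm adm}z^{|\eta|}d\eta$.

We use the standard thermodynamic limit and equivalence of ensembles [14, Ch. 3]. The pressure $P_D(z)=\lim|\Lambda|^{-1}\log\Xi_\Lambda(z)$ exists as all sides of $\Lambda$ tend to infinity, and the free energy density is

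$$a_D(y)=y\,[\log y-1+f_D(y)]=\sup_{z>0}\,[y\log z-P_D(z)].\tag{4}$$

For hard rods, $f_1=-\log(1-y)$ [15].

A *trial density* $\pi$ is a probability density with respect to $d\eta$ that lies between two positive constants on admissible configurations and vanishes elsewhere. For admissible $\eta$, put

$$b(u|\eta)=\frac{\pi(\eta\cup u)}{\pi(\eta)},\qquad \beta(\eta)=\int_\Lambda b(u|\eta)\,du .$$

The definition of $d\eta$ gives, for bounded $h$,

$$\mathbb E\int b(u|\eta)\,h(u,\eta)\,du=\mathbb E\sum_{u\in\eta}h(u,\eta\setminus u).\tag{5}$$

We need four averages under $\pi$:

$$N(\pi)=\mathbb E|\eta|,\qquad I(\pi)=\mathbb E\sum_{u\in\eta}\log b(u|\eta\setminus u),$$

$$J(\pi)=\mathbb E\sum_{\substack{u,v\in\eta\\u\ne v}}\log\frac{b(u|\eta\setminus u)}{b(u|\eta\setminus\{u,v\})},\qquad R(\pi)=\mathbb E\sum_{v\in\eta}[\beta(\eta\setminus v)-\beta(\eta)].$$

### 2.2 Raising the dimension

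**Lemma 1.** *For every trial density $\pi$ in $\Lambda$ and every $H>1$, there is a trial density $\Pi$ in $\Lambda\times[0,H]$ with*

$$\begin{aligned}
N(\Pi)&=H\,N(\pi),\\
\mathbb E_\Pi\log\Pi&=\mathbb E_\pi\log\pi+(H-1)\,[I(\pi)-N(\pi)],\\
I(\Pi)&=I(\pi)+(H-1)\,[I(\pi)+J(\pi)+R(\pi)].
\end{aligned}$$

*Proof.* Regard the last coordinate as time. A point $(u,s)$ is a particle born at $u$ at time $s$, which dies at time $s+1$. The section of a configuration $\omega$ at time $t\in[1,H]$ is

$$\omega_t=\{u:(u,s)\in\omega,\ t-1<s\le t\}.$$

Apart from a null set, $\omega$ is admissible exactly when all its sections are.

Draw $\omega_1$ from $\pi$, and give its particles independent uniform birth times in $(0,1)$. After time 1, let births occur at rate $b(u|\omega_{t-})\,du\,dt$. The rates are bounded, and the likelihood formula for point processes [16, §7.3] gives the density

$$\Pi(\omega)=\pi(\omega_1)\prod_{(u,s)\in\omega,\ s>1}b(u|\omega_{s-})\ \exp\Big(-\int_1^H\beta(\omega_t)\,dt\Big).\tag{6}$$

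This is a trial density.

*Every section has law $\pi$.* A birth multiplies $\pi(\omega_t)$ by the corresponding factor $b$. The death of $u$ at time $t$ divides it by $b(u|\omega_{t+})$. Hence

$$\pi(\omega_1)\prod_{\rm births}b(u|\omega_{t-})=\pi(\omega_H)\prod_{\rm deaths}b(u|\omega_{t+}),$$

where both products run over events in $(1,H)$. The reflection $s\mapsto H-s$ reverses the order of the sections and exchanges births with deaths, so it leaves (6) invariant. Thus $\omega_H$ has the same law as $\omega_1$. Stopping the construction at time $t$ gives the same conclusion for $\omega_t$.

*The three averages.* It follows from (5) that

$$\mathbb E\sum_{(u,s)\in\omega,\ s>1}h(u,\omega_{s-})=(H-1)\,\mathbb E_\pi\sum_{u\in\eta}h(u,\eta\setminus u),\tag{7}$$

and that $\mathbb E_\pi\beta=N(\pi)$. Taking $h=1$ and $h=\log b$ proves the first two formulas.

Deleting one particle from (6) changes its own factor, the factors of the births during its life, and the exponent. Therefore

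$$\begin{aligned}
\sum_{x\in\omega}\log\frac{\Pi(\omega)}{\Pi(\omega\setminus x)}
={}&\sum_{v\in\omega_1}\log b(v|\omega_1\setminus v)+\int_1^H\sum_{v\in\omega_t}[\beta(\omega_t\setminus v)-\beta(\omega_t)]\,dt\\
&+\sum_{(u,s)\in\omega,\ s>1}\Big[\log b(u|\omega_{s-})+\sum_{v\in\omega_{s-}}\log\frac{b(u|\omega_{s-})}{b(u|\omega_{s-}\setminus v)}\Big].
\end{aligned}$$

Taking expectations and using (7) proves the third formula. ∎

**Lemma 2.** *Suppose trial densities in growing boxes of $\mathbb R^D$ satisfy $N/|\Lambda|\to y$ and $I/|\Lambda|\to y\,i$. Then*

$$f_{D+1}(y)\le i-\log y.$$

*If also $J/|\Lambda|\to y\,j$ and $R/|\Lambda|\to y\,r$, then*

$$f_{D+2}(y)\le i+j+r-\log y.$$

*Proof.* Jensen's inequality gives $\log\Xi_{\Lambda\times[0,H]}(z)\ge N(\Pi)\log z-\mathbb E\log\Pi$. Let $H\to\infty$ with $\Lambda$, fast enough that $\mathbb E\log\pi=o(H|\Lambda|)$. Lemma 1 yields

$$P_{D+1}(z)\ge y\,(\log z-i+1)\quad\text{for all }z>0,\tag{8}$$

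and (4) gives the first bound. For the second, apply the first to the densities $\Pi$. By Lemma 1 they have limiting density $y$, with $i+j+r$ in place of $i$. ∎

**Corollary.** *If $\mu$ is a subgradient of $a_D$ at $y$, then $f_{D+1}(y)\le\mu-\log y$. In particular, wherever $f_D$ is differentiable,*

$$f_{D+1}(y)\le f_D(y)+yf_D'(y).\tag{9}$$

*Proof.* For the Gibbs density at activity $e^\mu$, every admissible insertion has $b=e^\mu$, so $I=\mu N$. If the convex function $\mu\mapsto P_D(e^\mu)$ is differentiable at $\mu$, then $N/|\Lambda|$ tends to its derivative $y$, and (8) holds with $i=\mu$.

At any other $\mu$, passing to the limit gives (8) for both one-sided derivatives. Since (8) is linear in $y$, it also holds between them. Now apply (4). ∎

The FMT free energies satisfy (9) with equality, which is the uniform case of the generating relation in [8]. For $D=1$, inequality (9) already gives

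$$f_2\le F_2.\tag{10}$$

An inequality cannot be differentiated, so this argument does not iterate to give $f_3\le F_3$. For that we vary the distribution of gaps on a line.

### 2.3 Gap distributions

Let $\varphi$ be a probability density on $(0,\infty)$ with mean $m$. Assume that $\varphi(g)e^{\alpha g}$ lies between two positive constants for some $\alpha>0$. For independent $g_1,g_2,\ldots$ with density $\varphi$, put

$$L_k=-\mathbb E\log\varphi(g_1+\dots+g_k+k-1),\qquad \chi=\int_0^\infty\frac{(\varphi*\varphi)(s)^2}{\varphi(s+1)}\,ds .$$

**Lemma 3.** *At $y=1/(1+m)$,*

$$\begin{aligned}
f_2(y)&\le L_2-2L_1-\log y,\\
f_3(y)&\le-4L_1+5L_2-2L_3+\chi-2-\log y .
\end{aligned}\tag{11}$$

*Proof.* Restrict to $[0,\ell]$ the stationary renewal process with spacings $1+g$. With $S(x)=\Pr(1+g>x)$, its density at $x_1<\dots<x_k$ is

$$\pi=y\,S(x_1)\prod_{n=1}^{k-1}\varphi(x_{n+1}-x_n-1)\,S(\ell-x_k),$$

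and $\pi(\emptyset)=y\int_\ell^\infty S$. Each factor is comparable to $e^{-\alpha x}$, where $x$ is the length that it spans. So $\pi$ is a trial density, and on admissible insertions $b$ lies between positive constants independent of $\ell$.

First consider a particle away from the ends, with gaps $g_1$ on its left and $g_2$ on its right. Its rate is

$$b=\frac{\varphi(g_1)\varphi(g_2)}{\varphi(g_1+g_2+1)},$$

so its mean contribution to $I$ is $i=L_2-2L_1$.

Only its two neighbours contribute to $J$. If $g_0$ is the gap preceding the left neighbour, that neighbour contributes

$$\log\frac{\varphi(g_1)\,\varphi(g_0+g_1+g_2+2)}{\varphi(g_1+g_2+1)\,\varphi(g_0+g_1+1)}.$$

By symmetry, $j=2(-L_1+2L_2-L_3)$.

The total birth rate in a gap $g$ is $\beta_0(g)=(\varphi*\varphi)(g-1)/\varphi(g)$, which vanishes for $g<1$. Its mean is $\mathbb E\beta_0(g)=1$. Deleting the particle merges two gaps, so

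$$r=\mathbb E[\beta_0(g_1+g_2+1)-\beta_0(g_1)-\beta_0(g_2)]=\chi-2 .$$

Seen from a typical particle, the gaps are independent with density $\varphi$. The sums of these interior expressions over all particles in $[0,\ell]$ therefore have means $y\ell i$, $y\ell j$ and $y\ell r$.

The true terms differ from the interior ones only for the first two and last two particles. The differences in $I$ and $J$ are bounded. In $R$ they occur only for the first and last particles, and are at most a constant times one plus the two adjoining gaps. These gaps have means bounded independently of $\ell$. The total error is thus $O(1)$, and Lemma 2 applies. ∎

The closed equations come from densities with two logarithmic slopes,

$$\varphi(g)=A\exp[-\alpha(g-1)+\delta(1-g)_+].$$

With $c=\mathbb E(1-g)_+$, these have

$$L_1=-\log A+\alpha(m-1)-\delta c,\qquad L_2=-\log A+2\alpha m,\qquad L_3=-\log A+\alpha(3m+1).$$

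Hence (11) becomes

$$\begin{aligned}
f_2&\le\log(A/y)+2\alpha+2\delta c,\\
f_3&\le\log(A/y)+2\alpha+4\delta c+\chi-2 .
\end{aligned}\tag{12}$$

We also need the classical layering bound.

**Lemma 4.** *If $\varepsilon>0$ and $(1+\varepsilon)y<1$, then $f_{D+1}(y)\le f_D((1+\varepsilon)y)+\log(1+1/\varepsilon)$.*

*Proof.* Confine the last coordinate of the centres to intervals of length $\varepsilon$, separated by gaps of length 1. The layers are independent $D$-dimensional systems at activity $\varepsilon z$. Thus $P_{D+1}(z)\ge P_D(\varepsilon z)/(1+\varepsilon)$, and (4) gives the claim. ∎

## 3. Hard parallel cubes

### 3.1 The closed equation

Take $\delta=\alpha$, and write

$$X=e^\alpha,\qquad\tau=\tanh\alpha,\qquad\zeta=\tfrac12[(1+\alpha)\tau-\alpha].$$

Direct integration gives

$$A=\frac{\alpha}{X\cosh\alpha},\qquad q=\frac1m=\frac{\alpha}{1-\zeta},\qquad4\alpha c=2\alpha(1+\tau)-2\tau .$$

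Since $2\zeta'=\tau(1-\tau)+\alpha(1-\tau^2)>0$, the function $\zeta$ increases from $0$ to $1/2$. Each density $y\in(0,1)$ therefore corresponds to exactly one $\alpha>0$.

To evaluate $\chi$, put $k(g)=e^{\alpha(1-g)_+}$ for $g>0$, and $\kappa(t)=\alpha\,(k*k)(t/\alpha)$. Then

$$\chi=\frac{X}{\cosh^3\alpha}\int_0^\infty e^{-t}\kappa(t)^2\,dt,\qquad
\kappa(t)=\begin{cases}tX^2e^{-t},&0<t<\alpha,\\(2\alpha-t-2)X^2e^{-t}+2X,&\alpha<t<2\alpha,\\t-2\alpha+2X-2,&t>2\alpha.\end{cases}$$

The three ranges contribute to the integral, in order,

$$\tfrac{2}{27}X^4-X\big(\tfrac{\alpha^2}3+\tfrac{2\alpha}9+\tfrac2{27}\big),\qquad
X\big(\tfrac{\alpha^2}3+\tfrac{4\alpha}9+\tfrac{23}{27}\big)-4+\tfrac5X-\tfrac{50}{27X^2},\qquad
4-\tfrac4X+\tfrac2{X^2}.$$

Adding them gives

$$\chi=\frac{2e^{5\alpha}+(21+6\alpha)e^{2\alpha}+27+4e^{-\alpha}}{27\cosh^3\alpha}.\tag{13}$$

By (12), $f_3\le V$, where

$$V=\log(1+q)+3\alpha-2(1-\alpha)\tau+\log\frac{1-\zeta}{\cosh\alpha}+\chi-2.\tag{14}$$

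Lemma 4 with $\varepsilon=1/(4q)$, followed by (10), gives a second bound $f_3\le W$. We define

$$\boxed{\;U_3=\min(V,W),\qquad W=\log(1+q)+\frac{4q+1}{3}+\log\frac{4(1+4q)}{3}\;}\tag{15}$$

so that $f_3\le U_3$ at all densities.

### 3.2 Comparison with fundamental-measure theory

**The range $q\ge0.9$.** The difference

$$F_3-W=q^2+\frac{5q-1}{3}-\log\frac{4(1+4q)}3$$

is increasing in this range. At $q=0.9$ it exceeds $1.97-\log6.14>0$. Hence $W<F_3$.

**The range $0<\alpha\le3/4$.** We first show that

$$\chi\le2+2\alpha+\tfrac32\alpha^4.\tag{16}$$

For $n\ge1$, the coefficient of $\alpha^n/n!$ in the numerator of (13) is

$$M_n=2\cdot5^n+(21+3n)2^n+4(-1)^n.$$

One has $M_{n+1}\le5M_n$ for $n\ge7$, so successive terms from the seventh on have ratio at most $15/32$. With $M_5=7398$, $M_6=33750$ and $M_7=161622$, this gives

$$\chi\cosh^3\alpha\le2+2\alpha+3\alpha^2+3\alpha^3+\tfrac{11}4\alpha^4+\tfrac73\alpha^5+\tfrac74\alpha^6+\tfrac94\alpha^7 .$$

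On the other hand, $\cosh^3\alpha\ge1+\frac32\alpha^2+\frac78\alpha^4+\frac14\alpha^6$. Therefore

$$\big(2+2\alpha+\tfrac32\alpha^4-\chi\big)\cosh^3\alpha\ge\alpha^4\big(\tfrac12-\tfrac7{12}\alpha\big)+\alpha^6\big(1-\tfrac74\alpha+\tfrac{21}{16}\alpha^2\big).$$

The first bracket is positive for $\alpha\le3/4$, and the second has negative discriminant. This proves (16).

Next, $(3+\alpha^2)\sinh\alpha-3\alpha\cosh\alpha$ has nonnegative Taylor coefficients. Hence $\tau\ge3\alpha/(3+\alpha^2)\ge\alpha-\alpha^3/3$, and so

$$\log\cosh\alpha\ge\frac{\alpha^2}2-\frac{\alpha^4}{12},\qquad
\zeta\ge\frac{\alpha^2(3-\alpha)}{2(3+\alpha^2)}\ge\frac{\alpha^2(2-\alpha)}4.\tag{17}$$

The last inequality is equivalent to $\alpha(1-\alpha)^2\ge0$. We also have

$$\log(1-\zeta)\le-\zeta-\tfrac12\zeta^2,\qquad q\ge\alpha(1+\zeta+\zeta^2),\qquad q^2\ge\alpha^2(1+2\zeta+3\zeta^2).$$

Substituting these estimates in (14) gives

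$$V-F_3\le\tfrac12\alpha^2+\tfrac23\alpha^3+\tfrac{11}{12}\alpha^4-\zeta(1+3\alpha+2\alpha^2)-\zeta^2\big(\tfrac12+3\alpha+3\alpha^2\big).$$

By (17), the two subtracted terms satisfy

$$\zeta(1+3\alpha+2\alpha^2)\ge\tfrac12\alpha^2+\tfrac54\alpha^3+\tfrac14\alpha^4-\tfrac12\alpha^5,$$

$$\zeta^2\big(\tfrac12+3\alpha+3\alpha^2\big)\ge\tfrac{\alpha^4}{16}\big(2+10\alpha+\tfrac12\alpha^2-9\alpha^3+3\alpha^4\big)\ge\tfrac18\alpha^4+\tfrac14\alpha^5 .$$

It follows that

$$V-F_3\le\alpha^3\big(-\tfrac7{12}+\tfrac{13}{24}\alpha+\tfrac14\alpha^2\big)<0\qquad(0<\alpha\le\tfrac34).$$

At $\alpha=3/4$, (17) gives $q\ge192/211>0.9$. The two ranges therefore cover every density, which proves the theorem for cubes. ∎

At low density $U_3=V$. The expansions $\chi=2+2\alpha+O(\alpha^4)$ and $\zeta=\alpha^2/2-\alpha^3/6+O(\alpha^4)$ give

$$U_3=F_3-\tfrac23y^3+O(y^4),$$

and hence the entries in Table 1.

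## 4. Hard parallel squares

### 4.1 The closed equation

For squares, one formula covers the whole range. Take $\alpha=2\lambda/3$ and $\delta=\lambda/3$ with $\lambda>0$, and put

$$\sigma=\frac1{2e^\lambda+1},\qquad\xi=\big(\lambda+\tfrac32\big)\sigma .$$

Direct integration gives

$$A=2\lambda\sigma,\qquad m=\frac{1+\xi}{\lambda},\qquad\lambda c=\lambda-1+(3-\lambda)\sigma.$$

By (12), $f_2\le U_2$, where

$$\boxed{\;y=\frac{\lambda}{1+\lambda+\xi},\qquad U_2=\lambda+\log[(1-\sigma)(1+\lambda+\xi)]+3\sigma-\tfrac23(1+\xi)\;}\tag{18}$$

Differentiation gives $\sigma'=-\sigma(1-\sigma)$ and

$$\xi'=\sigma(1+\xi)-\xi=-\sigma^2K,\qquad K=(1+2\lambda)e^\lambda-1>0 .$$

Thus $\xi$ decreases from $1/2$ to $0$, and $q=\lambda/(1+\xi)$ increases from $0$ to $\infty$. Equation (18) defines $U_2$ on all of $(0,1)$.

The difference from FMT is

$$G=U_2-F_2=\log[(1-\sigma)(1+\xi)]+3\sigma-\tfrac23(1+\xi)+\frac{\lambda\xi}{1+\xi}.$$

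It vanishes at $\lambda=0$. Using $\xi\le1/2$, its derivative satisfies

$$\frac{G'(\lambda)}{\sigma^2}=-2(e^\lambda-1)+K\Big[\frac23-\frac{\lambda}{(1+\xi)^2}\Big]\le\frac49\big[3+\lambda-e^\lambda(3-2\lambda+2\lambda^2)\big].$$

Since $e^\lambda\ge1+\lambda+\lambda^2/2$ and $3-2\lambda+2\lambda^2>0$, the right side is at most $-\frac23\lambda^2$. Hence $G<0$ for every $\lambda>0$, which proves the theorem for squares. ∎

As $\lambda\to0$, we have $G'(\lambda)\sim-\frac2{27}\lambda^2$ and $\lambda\sim3y/2$. Therefore

$$U_2=F_2-\tfrac1{12}y^3+O(y^4).$$

This removes three quarters of the FMT error in $B_4$.

### 4.2 Close packing

The functions $U_D$ and $F_D$ diverge as powers of $1/(1-y)$. Another choice of gaps in (11) gives the correct logarithmic divergence and improves (3). Let $\gamma$ be Euler's constant.

**Proposition.** *For $D=2,3$, as $y\to1$,*

$$D\log\frac1{1-y}-(D-1)+o(1)\le f_D(y)\le D\log\frac{D}{1-y}-(1-\gamma)+o(1).$$

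The upper bound lies below (3) by $1-\gamma+o(1)$.

*Proof.* For small $v>0$, let $\psi(g)=e^{-g/v}/v$ on $g>0$, and take

$$\varphi(g)=(1-v-v^2)\,\psi(g)+v\,(\psi*\psi)(g-1)+v^2e^{-g}.$$

This density satisfies the hypothesis of Lemma 3 with $\alpha=1$. Its mean is continuous in $v$ and equals $2v+O(v^2)$.

The entropies of $\psi$ and $\psi*\psi$ are $1+\log v$ and $1+\gamma+\log v$. Concavity of entropy gives $L_1\ge1+\log v+o(1)$.

To bound $L_2$, use $\varphi(s+1)\ge v(\psi*\psi)(s)$ when both gaps come from the first component. The other cases have total probability $O(v)$, and there we use $\varphi(g)\ge v^2e^{-g}$. This gives $L_2\le1+\gamma+O(v\log(1/v))$.

Now (11) proves the upper bound for squares. Lemma 4 with $\varepsilon=(1-y)/3$ transfers it to cubes.

The lower bound is a cell argument of the classical kind [10]. For integer $\ell$, divide $[0,\ell]^D$ into unit cells. Each cell holds at most one centre. For a set $C$ of occupied cells, retain only the constraints between cells on a common axis-parallel line.

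The accessible volume is then at most $\prod_{n=1}^Dw_n(C)$, where $w_n$ is the volume available to the $n$th coordinates. Each line is a system of hard rods, so

$$\Xi_{[0,\ell]^D}(z)\le\prod_{n=1}^D\sum_Cz^{|C|/D}w_n(C)=\Xi_{[0,\ell]}(z^{1/D})^{D\ell^{D-1}}.$$

Thus $P_D(z)\le DP_1(z^{1/D})$, and (4) gives $a_D\ge Da_1$. Explicitly,

$$f_D\ge-D\log(1-y)-(D-1)(1-\log y).\qquad∎$$

## 5. Conclusions

Equations (15) and (18) bound the exact free energies of hard parallel cubes and squares from zero density to close packing. They are exact through $B_3$ and strictly closer to the true free energy than the FMT fluid at every density. By (4), they also give lower bounds on the pressure at every activity. The fitted closures of [4] carry no such guarantee: their negative pressure poles drive the free energy to $-\infty$, whereas the true free energy tends to $+\infty$.

The theorem concerns the free energy, and does not order the values of $Z$ at a fixed density. The truncated virial series remains more accurate at low density. The comparison with FMT covers its uniform branch only, and the results neither locate freezing nor determine the radius of convergence of (1).

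Inequality (9) holds in every dimension. Whether the FMT fluid free energy is an upper bound for $D\ge4$ is left open.
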